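\documentclass[pre,amsmath,amssymb]{revtex4}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator*{\av}{av}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\title{Pressure induced quadrupolar glass of quantum rotors: molecular para-hydrogen down to zero temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that compression produces an orientational glass in an infinite-range model of para-hydrogen and ortho-deuterium. The molecules are quantum rotors with rotational constant $B$, and all even angular momenta are retained. They have random $l$-particle quadrupole interactions of strength $g$, with any $l\ge2$. For $g\le c_l\max(B,T)$ the system is replica symmetric, and its glass susceptibility is bounded uniformly as $T\to0$. For $g\ge C_l\max(B,T)$ replica symmetry is broken and the glass coexists with long range orientational order. The replica trick is not used.
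\end{abstract}
\maketitle

\section{Introduction}

At low pressure the molecules of solid $p$-H$_2$ and $o$-D$_2$ are almost spherical, since the gap $6B$ separates the state $J=0$ from the states $J=2$. The quadrupole interaction grows as $R^{-5}$ when the intermolecular distance $R$ decreases, and it eventually overcomes the gap. The disordered phase I then gives way to the ordered phase II \cite{Silvera,Mao}. Raman spectra of $o$-D$_2$ suggest an intermediate phase II$'$ with incomplete and possibly glassy order \cite{Goncharov}.

Schelkacheva, Tareyeva and Chtchelkatchev \cite{STC} described this phase by random two- and three-particle interactions of axial quadrupoles in the subspace $J=2$. By the replica method they found replica symmetry breaking (RSB) on cooling, together with long range order (LRO). Later papers studied the stability of these solutions and full RSB \cite{STC2,STC3}. The Hamiltonian of Ref.~\onlinecite{STC} contains neither the state $J=0$ nor the rotational energy. It therefore has no low pressure phase at low temperature, and the role of pressure has to be estimated separately.

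Rigorous theory is most advanced for Ising spins. The structure of RSB is now known for the Sherrington--Kirkpatrick (SK) model in a field \cite{Lopatto} and for the $p$-spin model \cite{Zhou}. In a weak transverse field, glass order was proved by Leschke, Manai, Ruder and Warzel \cite{LMRW}. Manai and Warzel \cite{MW} recently proved its absence in the SK model in a strong transverse field. For dipolar rotors there is a solution in the limit of many components \cite{YSR}.

References~\onlinecite{LMRW,MW} are the closest to our problem, but they concern two-level systems and decide whether the overlap of two replicas is zero. Quadrupoles have no reflection symmetry, so a nonzero overlap does not signal a glass \cite{STC}. One has to decide whether the overlap \emph{fluctuates}. We do this on both sides of the transition, for two-particle and many-particle interactions.

\section{Quantum quadrupole glass model}\label{model}

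Our aim is to obtain the glass from the competition between rotation and interaction. We take $N$ rigid rotors with $J=0,2,4,\dots$ and
\begin{equation}\label{H}
\hat H=B\sum_i\hat{\mathbf J}_i^2-V(Q_1,\dots,Q_N),\qquad V(y)=\sum_IJ_Iy_I,\qquad Q=\tfrac12(3\cos^2\theta-1).
\end{equation}
Here $I$ runs over the sets of $l\ge2$ sites and $y_I=\prod_{i\in I}y_i$. The $J_I$ are independent centered Gaussian variables of variance $v_N=l!\,g^2/(2N^{l-1})$. The strength $g$ is the $\tilde J$ of Ref.~\onlinecite{STC}, and it increases with pressure. The projection of $Q$ on the multiplet $J=2$ is $-(J_z^2-2)/7$, proportional to the operator used there.

Let $\beta=1/T$ and $\Lambda=\max(B,T)$. By the Feynman--Kac formula, thermal averages $\langle\dots\rangle$ are averages over $N$ free rotor loops with weight $\exp\int_0^\beta V(Q(s))\,ds$. We write $\E$ for the disorder average and $\av$ for an arithmetic mean over indices. With $\bar Q_i=T\int_0^\beta Q_i(s)\,ds$, define
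\begin{equation}
m_i=\langle\bar Q_i\rangle,\quad C_{ij}=\Cov(\bar Q_i,\bar Q_j),\quad x=\av_im_i,\quad q=\av_im_i^2,\quad q^{12}=\av_i\bar Q_i^1\bar Q_i^2 .
\end{equation}
The superscripts label independent replicas, and $x$ is the regular order parameter. The static susceptibility matrix is $\chi=\beta C$, and the glass susceptibility is $\chi_{SG}=N^{-1}\sum_{ij}\chi_{ij}^2$. Expanding the square gives
\begin{equation}\label{var}
\langle(q^{12}-q)^2\rangle=\Delta^2+\frac2{N^2}\sum_{ij}m_iC_{ij}m_j\ge\Delta^2,\qquad
\Delta^2\equiv\av_{ij}C_{ij}^2=\frac{T^2\chi_{SG}}N .
\end{equation}
Unless stated otherwise, positive constants $c,C$ depend only on $l$, and $N\to\infty$ at fixed $g,B,T>0$.

\medskip\noindent\textbf{Main result.} \emph{For each $l\ge2$ there are constants $0<c_l<C_l<\infty$, with $c_2=1/3$, such that the following holds for all $B,T>0$.}

\emph{(i) If $g\le c_l\Lambda$, the system is replica symmetric:}
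\begin{equation}\label{low}
\limsup_N\E\chi_{SG}\le\frac{100}{\Lambda^2},\qquad
\limsup_N N\,\E\langle(q^{12}-\E q)^2\rangle\le C .
\end{equation}

\emph{(ii) If $g\ge C_l\Lambda$, replica symmetry is broken and there is LRO:}
\begin{equation}\label{high}
\liminf_N\E\Delta^2\ge c\,(T/g)^8,\qquad \liminf_N\E x\ge\tfrac15 .
\end{equation}
\emph{In particular, $\E\chi_{SG}$ is of order $N$ and the thermal variance of the overlap does not vanish.}
\medskip

Two tools are used throughout. The first is rounding. The vector $(Q_i)$ lies in the cube $[-\frac12,1]^N$. To a point $y$ of the cube we assign a random vertex $\sigma$ with independent coordinates and mean $y$. Then $\Var\sigma_i=\nu(y_i)$, where $\nu(a)=(1-a)(a+\frac12)$. A function that is affine in each coordinate, such as $V$, equals the mean of its values at $\sigma$.

The second is a bound on the Hessian $A(y)=\nabla^2V(y)$. Put $|y|_N^2=\av_iy_i^2$. Let $A_S$ be the submatrix on a set $S$ of sites, with singular values $s_1\ge s_2\ge\dots$. Let $K$ be the least number such that, for all $y\in\mathbb R^N$,
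\begin{align}
\sum_{r\le k}s_r(A_S(y))&\le K\sqrt k\,|y|_N^{l-2}&&\text{whenever }k|S|\le N,\label{G1}\\
\Big[\sum_{(a,b)\in\mathcal P}A_{ab}(y)^2\Big]^{1/2}&\le K|y|_N^{l-2}&&\text{for every set $\mathcal P$ of at most $\sqrt N$ pairs.}\label{G2}
\end{align}
We show in Appendix~\ref{apA} that $K/g$ has bounded moments and that $K\le Cg$ outside an event of probability $e^{-N}$. Exponentially rare events contribute $o(1)$ to all averages below and will be dropped. By homogeneity, Eq.~\eqref{G1} gives $\|A\|\le K$, $|\nabla V|\le K\sqrt N$ and $|V|\le KN$ on the cube.

\section{One molecule in a time-dependent field}\label{one}

When all other paths are fixed, a molecule feels a field $h(s)Q$ of arbitrary size and sign. We need an estimate that does not depend on this field.

Put $u=\cos^2\theta$. Weight one free loop by $\exp\int v(s,u(s))\,ds$, where $v$ is smooth and concave in $u$. We shall show that, with $\tau=|s-s'|$,
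\begin{equation}\label{decay}
|\Cov(Q(s),Q(s'))|\le\frac9{16}\min\Big\{1,\;e^{-4B\tau}+e^{-4B(\beta-\tau)}+\frac\vartheta2\Big\},\qquad
\vartheta=2\sum_{n\ge1}e^{-\beta Bn^2}.
\end{equation}
The bound is uniform in $v$. By approximation it also covers bounded fields and concave potentials acting at finitely many instants.

\emph{Concavity.} Consider first the sector $J_z=0$ and set $B=1$. The angle $\theta\in[0,\pi/2]$ diffuses with reflection at the equator. The generator is
\[
\partial_\theta^2+\cot\theta\,\partial_\theta=a\,\partial_u^2+b\,\partial_u,\qquad a=4u(1-u),\quad b=2-6u .
\]
Let $\psi=e^\varphi$ solve $\partial_t\psi=a\psi''+b\psi'+v\psi$, where $t$ is the time remaining until $\beta$. Take $\psi=e^{-\kappa(u-u_*)^2}$ at $t=0$. The solution is positive and smooth on $0\le u\le1$, and $w=\varphi''$ obeys
\begin{equation}
\partial_tw=aw''+(10-22u+2a\varphi')w'+(4a'\varphi'+2aw-20)w-8\varphi'^2+v'' .
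\end{equation}
The source $-8\varphi'^2+v''$ is nonpositive. At both ends of the interval $a$ vanishes and the drift points inward. The maximum principle gives $w\le0$ for all $t$.

\emph{Loss of memory.} Give the end of the path the weight $e^{-\kappa(u-u_*)^2}$. Let $f(\tau,\theta)$ be the mean of $u(s)$ given the angle $\theta$ at time $s-\tau$. It is a ratio of two solutions of the equation for $\psi$, so
\begin{equation}
\partial_\tau f=f_{\theta\theta}+k\sin2\theta\,f_\theta,\qquad k=\frac1{2\sin^2\theta}-2\varphi_u,
\end{equation}
and $f_\theta=0$ at both ends. By concavity, $k$ is decreasing in $\theta$.

We use a two-point maximum principle of the kind employed by Andrews and Clutterbuck \cite{AC}. For $\theta_1<\theta_2$ and $\Sigma=\theta_1+\theta_2$ set
\[
G=\frac{\sin(\theta_2-\theta_1)}{\sin\Sigma}\le1,\qquad
\partial_1G=-\frac{\sin2\theta_2}{\sin^2\Sigma},\qquad
\partial_2G=\frac{\sin2\theta_1}{\sin^2\Sigma}.
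\]
We claim that
\begin{equation}\label{two}
|f(\tau,\theta_2)-f(\tau,\theta_1)|\le e^{-4\tau}G .
\end{equation}
At $\tau=0$ the left side is $G\sin^2\Sigma$. Suppose that $\Psi=f(\theta_2)-f(\theta_1)-e^{-4\tau}G-\varepsilon(1+\tau)$, with $\varepsilon>0$, reaches zero for a first time. This happens away from the diagonal, at a spatial maximum where $\partial_\tau\Psi\ge0$. There are three cases.

\begin{itemize}
\item At an interior maximum, the derivatives of $f$ are $f_\theta(\theta_2)=e^{-4\tau}\partial_2G$ and $f_\theta(\theta_1)=-e^{-4\tau}\partial_1G$. The drift thus contributes
\[
e^{-4\tau}[k(\theta_2)-k(\theta_1)]\sin2\theta_1\sin2\theta_2/\sin^2\Sigma\le0
\]
to $\partial_\tau[f(\theta_2)-f(\theta_1)]$. Since $(\partial_2-\partial_1)^2G=-4G$, the second derivatives contribute at most $-4e^{-4\tau}G$. Hence $\partial_\tau\Psi\le-\varepsilon$.

\item On the open edges $\theta_1=0$ and $\theta_2=\pi/2$, the function $\Psi$ strictly increases inward. There is no maximum there.

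\item At the corner $(0,\pi/2)$, varying $\theta_1$ alone gives $f_{\theta\theta}(0)\ge0$. Varying along $(r,\pi/2-r)$ gives $f_{\theta\theta}(\pi/2)-f_{\theta\theta}(0)\le-4e^{-4\tau}$. Hence
\[
\partial_\tau[f(\pi/2)-f(0)]=f_{\theta\theta}(\pi/2)-2f_{\theta\theta}(0)\le-4e^{-4\tau},
\]
and again $\partial_\tau\Psi\le-\varepsilon$.
\end{itemize}
Each case is contradictory. The same argument applies to $-f$, and Eq.~\eqref{two} follows.

Now let $\kappa\to\infty$ and restore $B$. For a path with fixed ends, moving the initial point changes the mean of $u(s)$ by at most $e^{-4Bs}$. By time reversal, moving the final point changes it by at most $e^{-4B(\beta-s)}$.

\emph{Other values of $J_z$.} The sector $J_z=n$ has the additional potential $Bn^2/\sin^2\theta$. Since $J$ is even, the wave function vanishes at the equator when $n$ is odd. The sum over sectors therefore multiplies the weight of a loop by
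\[
\Theta=\sum_{n\ \rm even}e^{-Bn^2\mathcal T}+\mathbf 1_{\{\text{equator not reached}\}}\sum_{n\ \rm odd}e^{-Bn^2\mathcal T},\qquad
\mathcal T=\int_0^\beta\frac{ds}{\sin^2\theta}\ge\beta .
\]
Thus $1\le\Theta\le1+\vartheta$. The covariance of two variables is at most a quarter of the product of their ranges. So $\Theta$ changes each mean of $u(s)$ by at most $\vartheta/4$.

It follows that the mean of $u(s)$ given $u(0)$ has range at most $e^{-4Bs}+e^{-4B(\beta-s)}+\vartheta/2$. The same covariance inequality, together with $Q=(3u-1)/2$ and a cyclic shift of time, gives Eq.~\eqref{decay}.

\emph{Susceptibilities.} If $\beta B\ge1$, then $\beta B\vartheta\le2\sum_{n\ge1} e^{-n^2}<1$. The time integral of the right side of Eq.~\eqref{decay} is therefore at most
\[
\chi_*=\frac9{16\Lambda}
\]
for all $B$ and $T$. With $\delta Q=Q-\langle Q\rangle$ and $L^2$ norms, we obtain in any field
\begin{equation}\label{chi}
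\Var\int f(s)Q(s)\,ds\le\chi_*\|f\|^2,\qquad
\Var\iint F(s,s')\,\delta Q(s)\delta Q(s')\,ds\,ds'\le32\chi_*^2\|F\|^2 .
\end{equation}
The first bound is the Schur test.

For the second we may take $F$ symmetric and continuous. Discretize time with step $\varepsilon$ and put $X_k=\sqrt\varepsilon\,\delta Q(k\varepsilon)$. Fix $\chi'>\chi_*$. Let $Y$ be $X$ plus independent Gaussian noise of variance $2\chi'$ in each coordinate. Conditioning on $Y$ adds a concave potential. So $\Cov(X|Y)\le\chi'$ for small $\varepsilon$, by Eq.~\eqref{decay}. The density $p$ of $Y$ then satisfies
\[
-\nabla^2\ln p=\frac1{2\chi'}-\frac{\Cov(X|Y)}{4\chi'^2}\ge\frac1{4\chi'} .
\]
The Brascamp--Lieb inequality \cite{BL} gives $\Var f(Y)\le4\chi'\langle|\nabla f|^2\rangle$. Apply it to $f=Y\cdot FY$, with $F$ the discretized kernel, and put $t=\Tr[F\Cov(X)F]\le\chi'\|F\|^2$. The result is
\[
\Var(X\cdot FX)+8\chi't+8\chi'^2\|F\|^2\le16\chi'(t+2\chi'\|F\|^2).
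\]
Letting $\varepsilon\to0$ and $\chi'\to\chi_*$ completes the proof of Eq.~\eqref{chi}.

\section{Replica symmetry at low pressure}

We use the Bochner method for spectral gaps \cite{BCDP}. It was recently applied to the classical SK model through a two-spin inequality \cite{Wang,BLO}. A small Hessian is also known to give a gap for Ising spins with many-particle interactions \cite{Anari}. Here each site carries a whole path, and the gap must survive as $\beta\to\infty$.

Let $V$ be any function affine in each coordinate. Suppose that on the cube its Hessian has operator norm at most $a_1$, rows of Euclidean norm at most $a_2$, and entries at most $\eta$ in modulus. Let $\langle\dots\rangle_i$ and $\Var_i$ refer to path $i$ with the other paths fixed. We show that, for $\eta$ below a threshold depending only on $\beta$,
\begin{equation}\label{gap}
\gamma\Var f\le\sum_i\langle\Var_if\rangle,\qquad
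\gamma=1-\chi_*a_1-16\chi_*^2a_2^2-C_\beta\,\eta\,a_2^2,
\end{equation}
for every function $f$ of the paths. The constant $C_\beta$ depends only on $\beta$.

Introduce the orthogonal projections $D_if=f-\langle f\rangle_i$ and the functions
\[
\xi_i(s)=\langle D_if\,Q_i(s)\rangle_i,\qquad
\zeta_i(s,s')=\langle D_if\,D_iQ_i(s)\,D_iQ_i(s')\rangle_i .
\]
By Eq.~\eqref{chi}, $\|\xi_i\|^2\le\chi_*\Var_if$ and $\|\zeta_i\|^2\le32\chi_*^2\Var_if$. Put $A_{ij}(s)=A_{ij}(Q(s))$ and $\alpha_{ij}^2=T\int A_{ij}(s)^2ds$. Appendix~\ref{apB} proves that, for $i\ne j$,
\begin{multline}\label{pair}
\langle D_if\,D_jf\rangle\ge-\Big\langle\int A_{ij}\xi_i\xi_j\,ds+\frac12\iint A_{ij}(s)A_{ij}(s')\zeta_i\zeta_j\,ds\,ds'\Big\rangle\\
-\frac{C_\beta}2\big\langle\alpha_{ij}^3[(D_if)^2+(D_jf)^2]\big\rangle .
\end{multline}

Sum this over $i\ne j$. In the first term use $\|A(s)\|\le a_1$. In the second, the matrix with entries $A_{ij}(s)A_{ij}(s')$ has absolute row sums at most $a_2^2$. In the third, $\sum_j\alpha_{ij}^3\le\eta a_2^2$. For $L=\sum_iD_i$ this gives $\langle(Lf)^2\rangle\ge\gamma\langle fLf\rangle$. So $L$ has no spectrum in $(0,\gamma)$. Its kernel consists of the constants, and Eq.~\eqref{gap} follows.

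For $l=2$ the Hessian is the coupling matrix. With exponentially high probability, $a_1$, $a_2$ and $\eta$ are arbitrarily close to $2g$, $g$ and $0$. If $g\le\Lambda/3$, then $\chi_*g\le3/16$ and $1-2\chi_*g-16\chi_*^2g^2\ge1/16$. Hence $\gamma\ge1/17$.

For $l\ge3$ a few entries of $A(y)$ are of order $g$ at exceptional points $y$, an obstacle noted in Ref.~\onlinecite{Anari}. In Appendix~\ref{apC} we remove them for any fixed $\eta$. The new interaction has $a_1,a_2\le Cg$ with $C$ independent of $\eta$, and the path measure changes by an exponentially small amount. We choose $c_l$ small and then $\eta$ small, so that again $\gamma\ge1/17$.

Let $f$ be affine in each path. Outside an exponentially rare set of couplings, Eqs.~\eqref{chi} and \eqref{gap} now give
\begin{equation}\label{poinc}
\Var f\le17\chi_*\sup\sum_i\int\Big|\frac{\delta f}{\delta Q_i(s)}\Big|^2ds+e^{-c'N}\sup f^2,
\end{equation}
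with $c'>0$ independent of $N$. Linear combinations of the $\bar Q_i$ yield $\|\chi\|\le10/\Lambda$ for large $N$. This proves the first bound in Eq.~\eqref{low}. By Eq.~\eqref{var}, it also gives $\langle(q^{12}-q)^2\rangle\le C/N$.

It remains to bound the fluctuations between samples. The Gaussian Poincar\'e inequality states that $\E(q-\E q)^2\le v_N\sum_I\E(\partial q/\partial J_I)^2$. For a unit vector $(e_I)$,
\[
\sqrt{v_N}\sum_Ie_I\frac{\partial q}{\partial J_I}=\Cov(f_1,f_2),\qquad
f_1=2\av_im_i\bar Q_i,\quad f_2=\sqrt{v_N}\sum_Ie_I\int Q_I\,ds .
\]
Here $\Var f_1\le40T/(N\Lambda)$. The supremum in Eq.~\eqref{poinc} for $f_2$ is at most $\beta l^2g^2/2$, by the Cauchy--Schwarz inequality. Thus $\E(q-\E q)^2\le Cg^2/(\Lambda^2N)$, which completes the proof of (i).

\section{Quadrupole glass at high pressure}

We first show that almost all molecules are frozen at the pole or at the equator. If there were only one thermodynamic state, the few remaining molecules would carry a susceptibility of order $1/g$, and this turns out to be impossible. The physical idea is that of the stability bound on weak local fields \cite{PP} and of Plefka's condition \cite{Plefka}.

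\emph{Energy.} Let $M$ be the maximum of $V$ on the cube. It is attained at a vertex, and
\begin{equation}\label{M}
cgN\le\E M\le CgN .
\end{equation}
For the lower bound, choose $\sigma_1,\sigma_2,\dots$ in turn so as to maximize the terms whose largest index is $i$. For $i>N/2$ the coefficient of $\sigma_i$ is Gaussian with variance at least $cg^2$.

A free loop stays in a given small cap with probability at least $e^{-C'(1+\beta B)}$, where $C'$ depends on the size of the cap. This follows from the short-time heat kernel for $\beta B\le1$ and from the lowest Dirichlet eigenvalue for $\beta B\ge1$. Confine each loop so that $Q_i$ stays within $\varepsilon$ of its value at the maximizing vertex. With $Z_0$ the free partition function, Jensen's inequality gives
\[
\beta\langle V\rangle\ge\ln(Z/Z_0)\ge\beta M-\beta\varepsilon KN-C_\varepsilon N(1+\beta B).
\]
Hence, for any $\varepsilon_1>0$, a sufficiently large $C_l$ ensures
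\begin{equation}\label{deficit}
\E\langle V\rangle\ge\E M-\varepsilon_1gN .
\end{equation}

\emph{Freezing.} Let two vertices differ at $dN$ sites. Put $R=\av_i\sigma_i\sigma_i'$ and $p=\frac12\av_i(\sigma_i^2+\sigma_i'^2)\ge\frac14$. Each differing site has $|\sigma_i\sigma_i'|=\frac12$ and $\frac12(\sigma_i^2+\sigma_i'^2)=\frac58$, so
\begin{equation}\label{R}
|R|\le p-d/8 .
\end{equation}
Consequently $\av_I(\sigma_I-\sigma_I')^2\ge2(p^l-R^l)-C/N\ge cd-C/N$. For any distribution on the vertices this gives
\begin{equation}\label{vert}
\av_i\Var\sigma_i\le C\av_I\Var\sigma_I+C/N .
\end{equation}

Consider the auxiliary classical model $Z_b=\sum_\sigma e^{bV(\sigma)/g}$ with $b>0$. Gaussian integration by parts shows that its mean value of $V$ is $(bv_N/g)\sum_I\E\Var\sigma_I$. By Eqs.~\eqref{M} and \eqref{vert}, $\E\av_i\Var\sigma_i\le C/b+o(1)$. Its entropy is at most the sum of the one-site entropies, each bounded by $C\sqrt{\Var\sigma_i}$. So
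\[
\E\ln Z_b\le b\,\E M/g+CNb^{-1/2}+o(N).
\]
On the other hand, the rounding of any $y$ is a trial distribution for this model. It gives $\ln Z_b\ge bV(y)/g+c\sum_i\nu(y_i)$. Taking $y=Q(0)$ and $b=\varepsilon_1^{-2/3}$, and using Eq.~\eqref{deficit}, we find
\begin{equation}\label{near}
\E\av_i\langle\nu(Q_i)\rangle\le C\varepsilon_1^{1/3}+o(1).
\end{equation}

Next we control the quantum fluctuations, following the use of the Falk--Bruch argument in Ref.~\onlinecite{LMRW}. For a smooth function $F$ of the orientations put $G_F(\tau)=\Cov(F(\tau),F(0))$. The spectral representation shows that $G_F$ is nonnegative and convex. Its initial slope is $-\frac12\langle[F,[\hat H,F]]\rangle=-B\langle|\nabla F|^2\rangle$. Therefore
\begin{equation}\label{FB}
G_F(\tau)\ge G_F(0)-B\tau\sup|\nabla F|^2 .
\end{equation}
Integration by parts gives $\E\langle V\rangle=v_N\sum_I\E\int_0^\beta G_{Q_I}d\tau$. By Eq.~\eqref{M}, $\E\av_I\int G_{Q_I}d\tau\le C/g$. Restricting the integral to $\tau\le\min\{\beta,(Bg)^{-1/2}\}$ and using Eq.~\eqref{FB}, we get
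\[
\E\av_I\Var Q_I(0)\le C\big(T/g+\sqrt{B/g}\big).
\]

Now apply Eq.~\eqref{vert} to the rounding $\sigma$ of the thermally distributed point $Q(0)$. Here $\Var\sigma_i=\nu(m_i)$ and $\Var\sigma_I\le\Var Q_I(0)+\sum_{i\in I}\langle\nu(Q_i)\rangle$. Together with Eq.~\eqref{near}, this shows that for any $\varepsilon_2>0$ a sufficiently large $C_l$ ensures
\begin{equation}\label{frozen}
\E\av_i\nu(m_i)\le\varepsilon_2
\end{equation}
for large $N$.

\emph{Susceptibility of the unfrozen molecules.} Fix a smooth nondecreasing function $\Phi$ with $\Phi(0)=0$, equal to $-\frac12$ for $m\le-\frac14$ and to $1$ for $m\ge\frac14$. Define
\[
z_i=\Phi(m_i),\qquad w_i=\Phi'(m_i),\qquad \rho=\av_iz_im_i\in[0,1],\qquad \chi_w=\av_iw_i\chi_{ii}.
\]
The $w_i$ vanish outside the set $S=\{i:|m_i|<\frac14\}$, and $\E|S|\le4\varepsilon_2N$ by Eq.~\eqref{frozen}. Also $|z|_N^2\le C\rho$.

We have $\langle(z_i-Q_i)^2\rangle\le C\nu(m_i)$. The bound on $\nabla V$ then gives $\E V(z)\ge\E\langle V\rangle-C\sqrt{\varepsilon_2}\,gN$. For small $\varepsilon_1$ and $\varepsilon_2$ it follows that $\E V(z)\ge cgN$.

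Let $r(s)=\av_jz_jQ_j(s)$, whose thermal mean is $\rho$. Its time average has variance at most $\|C\|/N\le\Delta$. By Eq.~\eqref{FB},
\begin{equation}\label{r}
\langle(r(s)-\rho)^2\rangle\le\Delta+o(1).
\end{equation}
Integrate $\E V(z)$ by parts, using $\partial m_i/\partial J_I=\langle\delta\bar Q_i\int Q_I\,ds\rangle$. The sum over the other $l-1$ indices produces $r^{l-1}$, up to terms of order $1/N$ from coinciding indices:
\[
\frac{\E V(z)}N=\frac{lg^2}2\,\E\av_iw_i\int\langle\delta\bar Q_i\,Q_i(s)\,r(s)^{l-1}\rangle\,ds+o(1).
\]
Replace $r$ by $\rho$, using Eq.~\eqref{r}, and put $Y^2=g^2\E[\rho^{l-2}\chi_w^2]$. Then
\begin{equation}\label{Ylow}
Y\ge g\,\E[\rho^{l-1}\chi_w]\ge c_0-C\beta g\,\E\sqrt\Delta-o(1).
\end{equation}
The constant $c_0>0$ and the constant $C$ do not depend on $\varepsilon_1,\varepsilon_2$.

\emph{Stability bound.} We estimate in two ways the quantity
\[
X=\sum_{i\ne j}A_{ij}(z)w_iw_jC_{ij}=\sum_IJ_I\sum_{i\ne j\in I}z_{I\setminus\{i,j\}}w_iw_jC_{ij}.
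\]
First integrate by parts. The derivatives of $z$ and $w$ with respect to $J_I$ are $O(\beta)$, and
\[
\frac{\partial C_{ij}}{\partial J_I}=\Big\langle\delta\bar Q_i\,\delta\bar Q_j\int Q_I\,ds\Big\rangle-\beta C_{ij}\langle Q_I\rangle .
\]
All terms that retain a factor $C_{ij}$ contribute $O(g^2\beta N\E\Delta)$, because $\av_{ij}|C_{ij}|\le\Delta$. The remaining term is
\[
\frac{l(l-1)}2g^2N\,\E\int\Big\langle r(s)^{l-2}\Big[\av_iw_i\,\delta\bar Q_i\,Q_i(s)\Big]^2\Big\rangle ds+o(N).
\]
Replace $r$ by $\rho$ again. The thermal and time average of the square bracket is $T\chi_w$. Jensen's inequality therefore gives
\begin{equation}\label{Xlow}
\beta\,\E X/N\ge Y^2-C(\beta g)^2\E\sqrt\Delta-o(1).
\end{equation}

For the upper bound write $X=\Tr[A_S(z)\,\Gamma]$ with $\Gamma_{ij}=w_iC_{ij}w_j$. This matrix is positive semidefinite, with $\|\Gamma\|\le CN\Delta$ and $\Tr\Gamma\le CNT\chi_w$. Let $k$ be the integer part of $\min\{N/|S|,1/\varepsilon_2\}$. Separating the $k$ largest singular values and using Eq.~\eqref{G1}, we get
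\[
X\le\|\Gamma\|\sum_{r\le k}s_r+s_k\Tr\Gamma
\le CKN\big[\sqrt k\,\Delta+k^{-1/2}\rho^{(l-2)/2}T\chi_w\big].
\]
Since $\E k^{-1}\le10\varepsilon_2$, the Cauchy--Schwarz inequality and Eq.~\eqref{Xlow} yield
\begin{equation}\label{Yup}
Y^2\le C\sqrt{\varepsilon_2}\,Y+C\varepsilon_2^{-1/2}(\beta g)^2\E\sqrt\Delta+o(1).
\end{equation}
We used here $\beta g\ge1$ and $\Delta\le1$.

Fix $\varepsilon_2$ so that $C\sqrt{\varepsilon_2}\le c_0/4$, and then fix $C_l$. If $Y<c_0/2$, Eq.~\eqref{Ylow} gives $\E\sqrt\Delta\ge cT/g-o(1)$. If $Y\ge c_0/2$, Eq.~\eqref{Yup} gives $\E\sqrt\Delta\ge c(T/g)^2-o(1)$. Since $\E\Delta^2\ge(\E\sqrt\Delta)^4$, the first bound in Eq.~\eqref{high} follows.

\emph{Long range order.} Let $M(\mu)$ be the maximum of $V$ over the vertices with $\av_i\sigma_i=\mu$. Add to $V$ independent terms with repeated indices, so that its covariance becomes exactly $Ng^2R^l/2$. These terms have variance $O(g^2)$ at each vertex, so they change the expected maxima by $O(g\sqrt N)$.

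For two vertices with the same $\mu$ one has $p=(1+\mu)/2$ and $R=p-9d/8$. The variance of the difference of their energies is $Ng^2[p^l-(p-9d/8)^l]$. By Eq.~\eqref{R}, $t=R/p\ge-4/5$. At fixed $d>0$, the logarithmic derivative of this variance with respect to $p$ is
\[
\frac lp\,\frac{1-t^{l-1}}{1-t^l}\ge\frac15 .
\]
For $\mu<\frac14$, exchanging the values $1$ and $-\frac12$ at every site preserves $d$ and raises $p$ by $\frac14-\mu$. By the Sudakov--Fernique inequality \cite{AT}, a centered Gaussian family with larger increment variances has a larger expected maximum. Hence
\[
\E M(\mu)\le e^{-(1/4-\mu)/10}\,\E M+o(N).
\]
There are $N+1$ values of $\mu$. Gaussian concentration and Eq.~\eqref{M} therefore give
\[
\E\max_\mu\big[M(\mu)+cgN(\tfrac14-\mu)_+\big]\le\E M+o(N).
\]
Apply this to the rounding of $Q(0)$, which preserves the means of $V$ and of $\mu$. Equation~\eqref{deficit} yields $\E x\ge\frac14-C\varepsilon_1-o(1)$. Increasing $C_l$ if necessary completes the proof of (ii).

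\section{Conclusions}

We have shown that a system of even-$J$ rotors with random quadrupole interactions passes from a replica symmetric state to a glass on compression. This holds at every temperature, however low, and for every number $l$ of interacting particles. The boundary is confined to the strip
\[
c_l\max(B,T)\le g\le C_l\max(B,T).
\]
Thus the glass requires a threshold pressure even as $T\to0$, a feature absent from the $J=2$ models of Ref.~\onlinecite{STC}. In this limit both bounds are proportional to $B$, in line with the lower ordering pressure of $o$-D$_2$. The coexistence of glass and LRO, found in Ref.~\onlinecite{STC} by the replica method, is proved here for the full rotor at high pressure.

The constants are not sharp. We have not shown that the strip contains only one transition, and we have not determined its order or the number of RSB steps. As in Ref.~\onlinecite{STC}, the randomness, infinite range and axial form of the interactions are assumptions of the model. The crystalline phase II is not described.

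\appendix

\section{}\label{apA}

Here we estimate $K$. Replace $A(y)$ by the associated symmetric multilinear form in $l-2$ vectors. For any matrix $W$, the Gaussian variable $\Tr(WA)$ has variance at most
\[
Cv_NN^{l-2}\|W\|_F^2\le Cg^2\|W\|_F^2/N
\]
when these vectors have length at most $\sqrt N$. Here $\|\cdot\|_F$ is the Frobenius norm.

For Eq.~\eqref{G1} take $W=U_1U_2^{T}/\sqrt k$, where $U_1,U_2$ are $|S|\times k$ matrices of operator norm at most one. For Eq.~\eqref{G2} take $W$ supported on $\mathcal P$ with $\|W\|_F\le1$. In both cases we need the norm of a multilinear form with at most $l$ arguments, each in a space of dimension at most $N$.

This norm is at most twice the maximum over $1/(2l)$-nets of the unit balls, and the nets have at most $C^N$ points. There are at most $C^N$ choices of $S$, $k$ and $\mathcal P$. The union bound gives $\mathrm{Prob}(K>tg)\le C^Ne^{-cNt^2}$, which implies the statements in Sec.~\ref{model}.

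\section{}\label{apB}

Here we prove Eq.~\eqref{pair}. Fix all paths except $X=Q_i$ and $Y=Q_j$. Averages and $L^2$ norms in this appendix refer to the resulting conditional law. The functions $A=A_{ij}(s)$ and $\alpha=\alpha_{ij}\le\eta$ do not depend on $X,Y$. Constants in $O(\cdot)$ depend only on $\beta$.

Put $U=\int A\,\delta X\,\delta Y\,ds=O(\alpha)$. The density of the joint law with respect to the product of its marginals is $\exp[U+u_1(X)+u_2(Y)]$, with $u_1,u_2=O(\alpha)$. The integral of this density over either variable is one, while the corresponding integral of $U$ is zero. After a shift of constants we therefore have $u_1,u_2=O(\alpha^2)$.

For centered functions $f_1(X)$ and $f_2(Y)$, expansion of the density gives
\begin{equation}\label{corr}
\langle f_1f_2\rangle=\int A\,\bar\xi_1\bar\xi_2\,ds+\frac12\iint A(s)A(s')\,\bar\zeta_1\bar\zeta_2\,ds\,ds'+O(\alpha^3)\|f_1\|\|f_2\| .
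\end{equation}
Here $\bar\xi_1=\langle f_1\delta X(s)\rangle$ and $\bar\zeta_1=\langle f_1\delta X(s)\delta X(s')\rangle$, and similarly for index 2. In particular, any centered functions of $X$ and of $Y$ have correlation coefficient $O(\alpha)$.

We may thus decompose $f=\mathrm{const}+f_1(X)+f_2(Y)+r$, where $r$ is orthogonal to all functions of $X$ alone and of $Y$ alone. Then
\[
D_if=r+f_1-\langle f_1\rangle_i,\qquad D_jf=r+f_2-\langle f_2\rangle_j .
\]
Put $\mathcal D=\|D_if\|^2+\|D_jf\|^2$. For small $\alpha$ we have $\|r\|^2+\|f_1\|^2+\|f_2\|^2\le2\mathcal D$, and
\begin{equation}\label{DD}
\langle D_ifD_jf\rangle=\|r\|^2-\langle f_1f_2\rangle+\big\langle\langle f_1\rangle_i\langle f_2\rangle_j\big\rangle
=\|r\|^2-\langle f_1f_2\rangle+O(\alpha^3\mathcal D).
\end{equation}

It remains to replace the barred functions by $\xi$ and $\zeta$. The quantity $\xi_i(s)$ is a function of $Y$. Since $\langle r\,\delta X\rangle=0$, its mean is
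\[
\bar\xi_1-\big\langle\langle f_1\rangle_i\,\delta X\big\rangle=\bar\xi_1+O(\alpha^2\sqrt{\mathcal D}).
\]
Both $\xi_i-\langle\xi_i\rangle$ and $\zeta_i-\bar\zeta_1$ have norm $O(\|r\|+\alpha\sqrt{\mathcal D})$, uniformly in the time arguments. The same holds for site $j$. Moreover, $\xi_i$ and $\xi_j$ have correlation coefficient $O(\alpha)$.

Consequently, the two integrals in Eq.~\eqref{corr} differ from the averaged integrals in Eq.~\eqref{pair} by $O(\alpha^3\mathcal D+\alpha^2\|r\|\sqrt{\mathcal D})$. This error is at most $\|r\|^2+O(\alpha^3\mathcal D)$, and the term $\|r\|^2$ is absorbed in Eq.~\eqref{DD}. Averaging over the other paths proves Eq.~\eqref{pair}.

\section{}\label{apC}

Here we remove the large entries of the Hessian for $l\ge3$. We work on the event $K\le Cg$. Constants in $O(\cdot)$ may depend on $\eta,g,\beta,l$.

Choose a smooth odd function $\omega$ with $0\le\omega(a)\le a$ for $a\ge0$. Let it vanish for $|a|\le\eta/3$ and equal $a$ for $|a|\ge2\eta/3$. On the vertices define
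\[
P(\sigma)=\sum_{a<b}\sigma_a\sigma_b\,\omega(A_{ab}(\sigma)).
\]
Extend $P$ to the cube by averaging over the rounding, and put $\tilde V=V-P$. This function is affine in each coordinate. Its Hessian at any point is an average of its Hessians at vertices, and the latter consist of mixed difference quotients.

By Eq.~\eqref{G2}, for large $N$ at most $36K^2/\eta^2$ pairs have $|A_{ab}(\sigma)|>\eta/6$ at a given vertex. In particular, $P=O(1)$. Equation~\eqref{G2} for one pair, together with polarization, also gives
\[
|\nabla A_{ab}|=O(N^{-1/2}),\qquad \|\nabla^2A_{ab}\|=O(N^{-1})
\]
on the cube. Changing two coordinates therefore changes $A_{ab}$ by $o(1)$, and only the pairs just counted contribute to $\nabla^2P(\sigma)$.

The pair $(a,b)$ contributes exactly $\omega(A_{ab}(\sigma))$ to the entry $(a,b)$. For $k,k'\notin\{a,b\}$, it contributes $O(|\partial_kA_{ab}|)$ to the entries $(a,k)$ and $(b,k)$. It contributes $O(|\partial_k\partial_{k'}A_{ab}|+|\partial_kA_{ab}||\partial_{k'}A_{ab}|)$ to the entry $(k,k')$. These additional entries have Frobenius norm $O(N^{-1/2})$. Thus, with $\omega$ applied entrywise,
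\[
\nabla^2\tilde V(\sigma)=A(\sigma)-\omega(A(\sigma))+O(N^{-1/2}).
\]
The entries of this matrix are at most $\eta$ for large $N$. By Eq.~\eqref{G2}, $\|\omega(A)\|_F\le\sqrt2K$. Hence $a_1,a_2\le(1+\sqrt2)K+o(1)\le Cg$, with $C$ independent of $\eta$.

Finally, since $P=O(1)$, the total variation distance between the two path measures is
\[
O(\langle|P(Q(0))|\rangle)=O\Big(\sum_{a<b}\mathrm{Prob}\{|A_{ab}(\sigma)|>\eta/3\}\Big),
\]
where $\sigma$ is the rounding of the thermally distributed $Q(0)$. Delete all couplings that contain both $a$ and $b$. This changes $V$ by $y_ay_bA_{ab}(y)$, so it changes probabilities by a factor of at most $e^{2\beta K}$.

In the resulting measure $\sigma$ is independent of the deleted couplings. Given $\sigma$, the variable $A_{ab}(\sigma)$ is then centered Gaussian with variance at most $Cg^2/N$. The disorder average of the distance is therefore $O(N^2e^{-cN\eta^2/g^2})$. By Markov's inequality, the distance is exponentially small outside an exponentially rare set of couplings.

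\end{document}
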